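# A short proof of the classification of isoperimetric sets in planar domains without necks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leonardi and Saracco classified the minimizers of the prescribed curvature functional, and the isoperimetric sets, in a Jordan domain without necks. We derive their theorems from one sharp inequality that holds in every Jordan domain. The inequality comes from counting the pieces of a triangulated polygon that meet a moving disc. Its equality case follows by applying it to two overlapping pieces of an extremal set. The proof uses no regularity theory, and it removes the hypothesis that the boundary of the domain has zero area.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a Jordan domain with inradius $R$. We write $P$ for perimeter, $|\cdot|$ for area and $B_r(x)$ for an open disc. Put
$$\Omega^r=\{x: B_r(x)\subset\Omega\},\qquad K\oplus B_r=\bigcup_{x\in K}B_r(x),\qquad F_r(E)=rP(E)-|E|.$$
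The domain has *no necks of radius $r$* if the compact set $\Omega^r$ is path-connected. A *continuum* is a nonempty compact connected set.

We always minimize $F_r$ among Borel sets $E\subset\Omega$ with $|E|\ge\pi r^2$, identified up to null sets. This is the problem of [10] for the functional $P(E)-\kappa|E|$, with $\kappa=1/r$. In [10] the area constraint is dropped when $\kappa$ exceeds the Cheeger constant $h_\Omega$. That changes nothing: the infimum is then negative, while the isoperimetric inequality gives $F_r(E)\ge0$ for $|E|\le\pi r^2$.

**Theorem A.** *Let $\Omega$ be any Jordan domain and let $r>0$. Every Borel set $E\subset\Omega$ with $|E|\ge\pi r^2$ satisfies*
$$F_r(E)\ge\pi r^2-|\Omega^r|.$$
*Equality holds if and only if $E=K\oplus B_r$ for a continuum $K\subset\Omega^r$ with $|K|=|\Omega^r|$.*

If there are no necks of radius $r\le R$, then $K=\Omega^r$ is allowed, so Theorem A describes all minimizers.

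To state this in the notation of [10], let $A=\overline{\operatorname{int}\Omega^r}$, which is nonempty exactly when $r<R$. In that case, as we prove in Lemma 4, the closures of the components of $\Omega^r\setminus A$ are arcs $\gamma:[0,1]\to\Omega^r$. Those meeting $A$ only at $\gamma(0)$ form a finite family $\Gamma^1$. The others meet $A$ exactly at their two endpoints and form a family $\Gamma^2$. For $\theta:\Gamma^1\to[0,1]$, set
$$C_\theta=A\cup\bigcup_{\gamma\in\Gamma^2}\gamma([0,1])\cup\bigcup_{\gamma\in\Gamma^1}\gamma([0,\theta(\gamma)]).$$

**Theorem B.** *Let $\Omega$ be a Jordan domain with no necks of a given radius $r\in(0,R]$.*

1. *If $r<R$, the minimizers of $F_r$ are exactly the sets $C_\theta\oplus B_r$. The unique ones of least and greatest area are $C_0\oplus B_r$ and $C_1\oplus B_r=\Omega^r\oplus B_r$.*
2. *If $r<R$ and $\Gamma^1=\emptyset$, the unique minimizer is $\Omega^r\oplus B_r$.*
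3. *If $r=R$, then $\Omega^r$ is a point or a compact $C^{1,1}$ arc. The minimizers are exactly the sets $K\oplus B_r$ with $K$ a point or a compact subarc of $\Omega^r$. Those of least area are the discs of radius $r$ centred on $\Omega^r$. The unique one of greatest area is $\Omega^r\oplus B_r$.*

Let $\mathcal J(V)=\min\{P(E):E\subset\Omega,\ |E|=V\}$, and call the sets attaining this minimum *isoperimetric*.

**Theorem C.** *Let $\Omega$ be a Jordan domain with no necks of any radius in $(0,R]$. For each $V\in[\pi R^2,|\Omega|)$ there is a unique $r\in(0,R]$ such that a set of area $V$ is isoperimetric if and only if it minimizes $F_r$. Moreover, $\mathcal J$ is convex on $[\pi R^2,|\Omega|]$ and $\mathcal J^2$ is convex on $[0,|\Omega|]$.*

### Previous results

Stredulinsky and Ziemer [14] treated convex domains; see also Kawohl and Lachand-Robert [6] for Cheeger sets. Leonardi and Pratelli [8] treated Cheeger sets of strips. For Jordan domains without necks and with $|\partial\Omega|=0$, Leonardi, Neumayer and Saracco [7] found the maximal Cheeger set, and Leonardi and Saracco [9] found the extreme minimizers for $\kappa\ge h_\Omega$.

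Under the extra hypothesis $|\partial\Omega|=0$, Theorem B is [10, Theorem 2.3] and Theorem C is [10, Theorems 2.4 and 2.5]. I know of no other proof, and the recent paper [4] still relies on [10] with that hypothesis. The proof in [10] builds on [7, 8, 9] and uses:

- regularity of the free boundary and curvature bounds in the viscosity sense;
- a nonsmooth Pestov–Ionin theorem and an arc-ball property, both proved by analysing the cut locus;
- rolling-ball lemmas and a $C^{1,1}$ regularization of rolling paths;
- Steiner formulas for sets of positive reach, and semicontinuity of Minkowski contents.

### What is new

The proof below uses none of those ingredients and no result of [7–10]. Lemmas 1 and 2 are classical inequalities, which we prove in full. The new points are that they give matching upper and lower bounds for $\min F_r$, and that a short cutting argument (Lemma 3) identifies every case of equality. Section 4 translates the result into the notation $C_\theta$.

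The conclusions are also stronger. Theorem A allows necks, and no theorem here assumes $|\partial\Omega|=0$. Whether that hypothesis is needed was left open in [7, after Theorem 1.4].

## 2. Standard tools

Call a Jordan domain $U$ *rectifiable* if its boundary has finite length $\ell(U)$. We use the isoperimetric inequality, and compactness and lower semicontinuity for perimeter. We also use the Jordan curve theorem, which gives $U=\operatorname{int}\overline U$ for every Jordan domain, and the following general facts.

**(T1) Crosscuts** [11, Chapter V]. A crosscut of a Jordan domain $U$ is a simple arc lying in $U$ except for its two endpoints, which lie on $\partial U$. It splits $U$ into two Jordan domains, its *sides*. Each side is bounded by the crosscut and one of the two arcs of $\partial U$ between the endpoints. In particular, if the crosscut is a chord of a disc $B\subset U$, the two pieces of $B$ lie on different sides.

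**(T2) Polygons** [2, Theorem 2.2]. Every parametrized Jordan curve has simple polygonal interpolants over partitions of arbitrarily small mesh.

**(T3) Decomposition** [1, Corollary 1]. Let $E\subset\mathbb R^2$ be bounded and of finite perimeter. There are at most countably many rectifiable Jordan domains $U_i,H_j$, with boundaries in $\overline E$, such that
$$P(E)=\sum_i\ell(U_i)+\sum_j\ell(H_j),\qquad \bigcup_iU_i\setminus\bigcup_jH_j\subset E\subset\bigcup_iU_i,$$
where the inclusions hold up to null sets.

**(T4) Moving away from the boundary.** Let $U$ be bounded and open, let $d=\operatorname{dist}(\cdot,\mathbb R^2\setminus U)$, and let $x\in U$. Suppose a unit vector $e$ satisfies $e\cdot(x-a)>\lambda|x-a|$ for every point $a\in\partial U$ nearest to $x$. Then $d(x+te)>d(x)+\lambda t$ for small $t>0$.

Indeed, as $t\to0$, the boundary points $a_t$ nearest to $x+te$ accumulate only at points nearest to $x$, and
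$$|x+te-a_t|\ge|x-a_t|+t\,e\cdot\frac{x-a_t}{|x-a_t|}.$$

## 3. Proof of Theorem A

Fix $r>0$.

### 3.1 The upper bound

The first lemma is a form of Sz.-Nagy's theorem on parallel sets [15]. The proof through finite sets follows an idea of Fiala, as in [5].

**Lemma 1.** *Every continuum $K$ satisfies $F_r(K\oplus B_r)\le\pi r^2-|K|$.*

*Proof.* Let $0<\varepsilon<r$ and choose a finite set $S\subset K$ with $K\subset S\oplus B_\varepsilon$. Then $S_t=S\oplus B_t$ is connected for $t\ge\varepsilon$. Its boundary consists of the part of each circle $\partial B_t(p)$, $p\in S$, that lies in the Voronoi cell of $p$. So its boundary length $L(t)$ is continuous, and polar coordinates in each cell give $|S_t|=\int_0^tL$.

For all but finitely many $t$, no two circles are tangent and no three have a common point. Between consecutive exceptional values, with $t\ge\varepsilon$, the Gauss–Bonnet formula gives
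$$L(t)-2\pi t=-2\pi mt+\sum_jt\alpha_j.$$
Here $m\ge0$ is the constant number of holes, and $\alpha_j$ is the angle between the two radii ending at the $j$th corner of $\partial S_t$. If those radii start at $p$ and $q$, then $t\alpha_j=2t\arcsin(|p-q|/2t)$, which decreases with $t$. Hence $L(t)-2\pi t$ is nonincreasing on $[\varepsilon,r]$, and
$$|K\oplus B_r|-|K|\ge|S_r|-|S_\varepsilon|=\int_\varepsilon^rL\ge(r-\varepsilon)L(r)-\pi(r-\varepsilon)^2.$$
As $\varepsilon\to0$ we have $S_r\to K\oplus B_r$ in $L^1$. Lower semicontinuity of perimeter finishes the proof. ∎

### 3.2 The lower bound

For a rectifiable Jordan domain $U$ and for $v\ge0$, put
$$D(U)=r\ell(U)-|U|+|U^r|,\qquad \psi(v)=\begin{cases}2r\sqrt{\pi v}-v,&v\le\pi r^2,\\ \pi r^2,&v\ge\pi r^2.\end{cases}$$
The function $\psi$ is concave and is $C^1$ for $v>0$. On $(0,\pi r^2)$ it is strictly concave and satisfies $\psi(v)>v$. A disc $B$ of radius less than $r$ has $D(B)=\psi(|B|)$.

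The next inequality is also essentially in [15]. Our proof is a discrete form of the Santaló–Hadwiger proof of Bonnesen's inequality; see [12, 13].

**Lemma 2.** *Every rectifiable Jordan domain satisfies $D(U)\ge\psi(|U|)$.*

*Proof.* First let $U$ be a polygon with $n$ vertices. If $|U|\le\pi r^2$, the isoperimetric inequality suffices, so assume $|U|>\pi r^2$. Cut $\overline U$ into $n-2$ closed triangles by $n-3$ diagonals. Let $N_t,N_d,N_s,N_v$ count the triangles, diagonals, sides and vertices of the polygon that meet $B=B_r(x)$.

The triangles and diagonals meeting $B$ are the nodes and edges of a subforest of the dual tree. Each triangle meets $B$ in a convex set, and two triangles sharing a point $p\in B$ are joined in the dual tree by diagonals through $p$. Thus $\overline U\cap B$ has $N_t-N_d$ components. Likewise $\partial U\cap B$ has $N_s-N_v$ components, because $B$ is too small to contain all the vertices.

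Unless $B\subset U$, every component of $\overline U\cap B$ contains a component of $\partial U\cap B$. Therefore
$$N_t-N_d\le N_s-N_v+\mathbf 1_{U^r}(x).$$
Now integrate in $x$. The disc meets a convex set $C$ for a set of centres of area $|C|+r\operatorname{per}(C)+\pi r^2$, where the perimeter of a segment is twice its length. The lengths of the diagonals cancel, leaving
$$|U|+r\ell(U)+\pi r^2\le2r\ell(U)+|U^r|.$$
This is the claim.

For general $U$, let $Q_k$ be the interiors of the polygons from (T2), with mesh tending to zero. Then $\ell(Q_k)\le\ell(U)$. By winding numbers, $\mathbf 1_{Q_k}\to\mathbf 1_U$ off the null set $\partial U$, so $|Q_k|\to|U|$. If $x\notin U^r$, then $B_r(x)$ contains a point outside $\overline U$, so $x\notin Q_k^r$ for large $k$. Hence $\limsup|Q_k^r|\le|U^r|$, and the inequality passes to the limit. ∎

### 3.3 The case of equality

**Lemma 3.** *Let $U$ be a rectifiable Jordan domain with $|U|\ge\pi r^2$ and $D(U)=\pi r^2$. Then $U^r$ is a continuum and $U=U^r\oplus B_r$.*

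*Proof.* **Step 1: a disc $B\subset U$ of radius $s<r$ touches $\partial U$ at most once.**

Suppose it touches at $a\ne b$. The chord $[a,b]$ splits $U$ into sides $U_1,U_2$. It also splits $\partial U$ into arcs $\beta_i$ and $\partial B$ into arcs $\sigma_i$, with $\beta_i,\sigma_i\subset\overline{U_i}$. Put $W_i=U_i\cup B$. These are the Jordan domains bounded by $\beta_1\cup\sigma_2$ and by $\beta_2\cup\sigma_1$, and
$$W_1\cup W_2=U,\qquad W_1\cap W_2=B,\qquad \ell(W_1)+\ell(W_2)=\ell(U)+\ell(B).$$
Since $B$ contains no disc of radius $r$, the sets $W_1^r$ and $W_2^r$ are disjoint subsets of $U^r$. By Lemma 2,
$$\psi(|W_1|)+\psi(|W_2|)\le D(W_1)+D(W_2)\le D(U)+D(B)=\psi(|U|)+\psi(|B|).$$
But $|W_1|+|W_2|=|U|+|B|$, and $\psi$ is concave, strictly so near $|B|$. If both $|W_i|$ exceeded $|B|$, the left side would be strictly larger than the right. So we may assume $W_1=B$, which means that $\beta_1$ is an arc of $\partial B$.

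Replace $\beta_1$ by a circular arc slightly inside $B$ with the same endpoints. This gives a Jordan domain $U'\subset U$ of area $|U|-\delta$ and boundary length $\ell(U)-\delta/s+o(\delta)$. Hence
$$D(U')\le\pi r^2-(r/s-1)\delta+o(\delta).$$
Since $\psi'(|U|)=0$, Lemma 2 gives $D(U')\ge\pi r^2+o(\delta)$. This is a contradiction for small $\delta>0$.

**Step 2: $U$ retracts onto $U^r$.**

This is a standard consequence of uniqueness of nearest points, going back to Motzkin and Federer. Let $d=\operatorname{dist}(\cdot,\mathbb R^2\setminus U)$, let $y\in U\setminus U^r$, and let $0<\lambda<1$. Choose $z\in\mathbb R^2$ maximizing
$$\min\{d(z),r\}-\lambda|z-y|.$$
The maximum is at least $d(y)>0$, so $z\in U$. If $d(z)<r$, then $z$ has a unique nearest boundary point by Step 1. Moving directly away from that point would increase the function, by (T4). So $z\in U^r$ and $\lambda|z-y|\le r-d(y)$. Letting $\lambda\to1$ gives
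$$\operatorname{dist}(y,U^r)\le r-d(y)<r.$$
Thus $U=U^r\oplus B_r$.

Fix a point $a\in\partial U$ nearest to $y$. Any point $p\in U^r$ nearest to $y$ satisfies
$$r\le|p-a|\le|p-y|+d(y)\le r.$$
So $p$ is the point at distance $r$ from $a$ on the ray from $a$ through $y$. The nearest-point map from $U$ onto the compact set $U^r$ is therefore single-valued, and hence continuous. Since $U$ is connected, so is $U^r$. ∎

### 3.4 Conclusion

*Proof of Theorem A.* We may assume $P(E)<\infty$. Take $U_i,H_j$ from (T3), and note that $\sum|U_i|<\infty$ by the isoperimetric inequality. The exterior of $\Omega$ is connected, unbounded and disjoint from $\partial U_i$, so it misses $U_i$. Hence $U_i\subset\operatorname{int}\overline\Omega=\Omega$ and $U_i^r\subset\Omega^r$. It follows that
$$|E|-|\Omega^r|\le|E\setminus\Omega^r|\le\sum_i|U_i\setminus U_i^r|.$$
Together with Lemma 2, this gives
$$F_r(E)+|\Omega^r|\ge\sum_iD(U_i)+r\sum_j\ell(H_j)\ge\sum_i\psi(|U_i|)\ge\pi r^2.$$
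The last inequality is clear if some $|U_i|\ge\pi r^2$, and is then strict unless there is only one $U_i$. Otherwise it is strict, because $\sum\psi(|U_i|)>\sum|U_i|\ge|E|\ge\pi r^2$.

So equality in the theorem forces a single domain $U=U_1$, no $H_j$, and $D(U)=\pi r^2$. Then $E=U$ and $|U^r|=|\Omega^r|$, and Lemma 3 gives the stated form with $K=U^r$.

Conversely, if $K$ is as stated, then $K\oplus B_r$ lies in $\Omega$ and has area at least $\pi r^2$. It attains equality by Lemma 1. ∎

## 4. Proof of Theorem B

It remains to list the continua $K$. Put $M=\Omega^r$, $A=\overline{\operatorname{int}M}$ and $Z=M\setminus A$. If $M$ is a point, Theorem B is immediate from Theorem A. So assume that $M$ is path-connected and is not a point. The structure of $Z$ is known ([9]; compare [3]), but we prove it directly.

**Lemma 4.**

(a) *The set $Z$ has at most countably many components. The closure of each is an embedded $C^{1,1}$ arc $\gamma:[0,1]\to M$ with curvature at most $1/r$. If $A=\emptyset$, then $M$ is one such arc. Otherwise each arc meets $A$ at one or both endpoints, and nowhere else.*

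(b) *If $K\subset M$ is connected, then $\gamma^{-1}(K)$ is an interval for each such $\gamma$.*

(c) *The family $\Gamma^1$ is finite.*

*Proof.* **Antipodal contact points.** Let $x\in Z$. The distance to $\partial\Omega$ equals $r$ at $x$ and is at most $r$ nearby. By (T4) with $\lambda=0$, the compact set $N=\{\nu\in S^1:x+r\nu\in\partial\Omega\}$ lies in no open half-circle.

For $\nu\in N$ and $y\in M$ we have $|y-x-r\nu|\ge r$, that is, $(y-x)\cdot\nu\le|y-x|^2/2r$. Since $x$ is not isolated in $M$, the vectors $(y-x)/|y-x|$ have a limit point $\tau$ as $y\to x$ in $M$. Then $N$ lies in the closed half-circle $\{\tau\cdot\nu\le0\}$, so it must contain both endpoints $\pm\nu_x$ of that half-circle. Consequently
$$|(y-x)\cdot\nu_x|\le\frac{|y-x|^2}{2r}\qquad(x\in Z,\ y\in M).\tag{1}$$

**Local structure.** Let $T_x=\nu_x^\perp$. By (1), a short chord $[x,y]$ of $Z$ makes an angle at most $\arcsin(|x-y|/2r)$ with each of $T_x$ and $T_y$. Hence
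$$\angle(T_x,T_y)\le2\arcsin(|x-y|/2r).\tag{2}$$
Take coordinates with $x=0$ and $T_x$ horizontal. Choose $Q=[-\varepsilon,\varepsilon]^2$ so small that it misses $A$, does not contain $M$, and all chords of $M\cap Q$ have slope at most $1/2$ in absolute value. Then $M\cap Q$ is a Lipschitz graph over a compact set $X\subset[-\varepsilon,\varepsilon]$, and it misses the horizontal sides of $Q$.

Every point of this graph is joined within the graph to $\partial Q$, since $M$ is path-connected. So every component of $X$ contains $\varepsilon$ or $-\varepsilon$, and near $0$ the set $X$ is a nondegenerate interval. By (1) the graph has tangent direction $T_y$ at each point $y$. By (2), $Z$ is therefore a one-dimensional $C^{1,1}$ manifold with curvature at most $1/r$. It may have boundary points, which we call *tips*. Its components are open in $M$, so there are at most countably many.

**Diameters.** For $x\in Z$, the diameter $\Delta_x=\{x+t\nu_x:|t|<r\}$, together with its endpoints, is a crosscut of $\Omega$. For $y\in M$, (1) gives
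$$|x+t\nu_x-y|^2\ge t^2+(1-|t|/r)\,|y-x|^2.$$
So $x$ is the unique point of $M$ nearest to any point of $\Delta_x$. The diameters are thus pairwise disjoint, and $\Delta_x\cap M=\{x\}$. Along an arc of length $l$ and signed curvature $k$, they sweep out the area $\int_0^l\int_{-r}^r(1-tk(s))\,dt\,ds=2rl$. Hence every component of $Z$ has finite length.

**Proof of (a) and (b).** Parametrize a component at constant speed and extend by continuity to $\gamma:[0,1]\to M$. For the moment we allow $\gamma(0)=\gamma(1)$. Endpoints not in the component lie in $A$.

For $0<t<1$, the curve $\gamma$ meets $\Delta_{\gamma(t)}$ only at time $t$, and crosses it perpendicularly. By (T1), the sets $\gamma([0,t))$ and $\gamma((t,1])$ lie on different sides. So $\gamma(0)\ne\gamma(1)$, and a connected subset of $M$ meeting both sets must contain $\gamma(t)$. This proves (b).

If neither endpoint lies in $A$, the component is compact and open in $M$. It then equals $M$, and $A=\emptyset$. This proves (a).

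**Proof of (c).** Each arc of $\Gamma^1$ ends at its own tip. For a tip $x$, the set $M\setminus\{x\}$ is connected, so one side $O_x$ of $\Delta_x$ misses $M$. If $y$ is another tip, the connected set $\Delta_y$ misses $\Delta_x$ and contains $y\notin O_x$, so it misses $O_x$. Then the connected set $O_x\cup\Delta_x$ misses $\Delta_y$ and contains $x\notin O_y$, so it misses $O_y$. The sets $O_x\subset\Omega$ are thus disjoint. Each contains a half-disc of radius $r$, so there are finitely many. ∎

*Proof of Theorem B.* Since $|Z|=0$, a compact set $K\subset M$ has $|K|=|M|$ exactly when $K\supset A$. By Theorem A, the minimizers are therefore the sets $K\oplus B_r$ with $K$ a continuum and $A\subset K\subset M$.

Let $r<R$. By Lemma 4(b), such a $K$ contains every arc of $\Gamma^2$ and meets every arc of $\Gamma^1$ in an initial segment. So $K=C_\theta$ for some $\theta$. Conversely, each $C_\theta$ is a continuum: it is the image of $M$ under the continuous map that collapses the finitely many arcs $\gamma([\theta(\gamma),1])$, $\gamma\in\Gamma^1$, to their initial points. Since $C_0\subset C_\theta\subset C_1=M$, parts 1 and 2 follow.

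If $r=R$, then $A=\emptyset$ and $M$ is an arc. Its subcontinua are its points and compact subarcs, which gives part 3. ∎

## 5. Proof of Theorem C

Let $I_r$ be the set of areas of minimizers of $F_r$, and fix $V\in[\pi R^2,|\Omega|)$. On sets of area $V$ we have $F_r=rP-V$. So a radius $r$ has the property in the theorem exactly when $V\in I_r$.

**Existence of $r$.** Each $I_r$ is an interval by Theorem B, since $|K\oplus B_r|$ varies continuously as the arcs of $K$ are lengthened.

Next we show that the relation $v\in I_r$ is closed. Let $r_k\to r\in(0,R]$, let $E_k$ minimize $F_{r_k}$, and let $E$ minimize $F_r$. By Theorem B each of these sets contains a disc of radius $R$, so each is a competitor for every radius. In particular $F_{r_k}(E_k)\le F_{r_k}(E)$. By compactness and lower semicontinuity, a subsequence of $E_k$ converges in $L^1$ to a minimizer of $F_r$.

Consequently the sets
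$$\{r:I_r\cap[0,V]\ne\emptyset\}\qquad\text{and}\qquad\{r:I_r\cap[V,|\Omega|]\ne\emptyset\}$$
are closed in $(0,R]$, and they cover it. The first contains $R$. The second contains all small $r$, because $|\Omega^r\oplus B_r|\to|\Omega|$ as $r\to0$. So they share a point $r$, and $V\in I_r$.

**Uniqueness of $r$.** Suppose $V\in I_r\cap I_s$ with $s<r$. An isoperimetric set of area $V$ then agrees almost everywhere with both $U=K\oplus B_r$ and $U'=K'\oplus B_s$, for continua $K\subset\Omega^r$ and $K'\subset\Omega^s$ with $K'\supset\operatorname{int}\Omega^s$. Since $U$ and $U'$ are open, they have the same closure.

Let $p\in\overline U\cap\Omega$, say $p\in\overline{B_r(z)}$ with $z\in K$. Some closed disc of radius $s$ contains $p$ and lies in $B_r(z)\cup\{p\}\subset\Omega$. Its centre is interior to $\Omega^s$, so $p\in U'$. Thus $U'$ is both open and closed in $\Omega$. This forces $U'=\Omega$, contradicting $V<|\Omega|$.

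**Convexity.** Theorem A and the existence of $r$ give
$$\mathcal J(V)=\sup_{0<r\le R}\frac{V+\pi r^2-|\Omega^r|}{r}\qquad(\pi R^2\le V<|\Omega|).$$
The formula also holds at $V=|\Omega|$, possibly with value $+\infty$. There Theorem A gives "$\ge$". The reverse inequality follows because $\mathcal J$ is lower semicontinuous and the right side is nondecreasing in $V$. As a supremum of affine functions, $\mathcal J$ is convex on $[\pi R^2,|\Omega|]$.

Finally, $\mathcal J(V)^2-4\pi V$ vanishes on $[0,\pi R^2]$, and is nonnegative and convex on $[\pi R^2,|\Omega|]$. It is therefore convex on $[0,|\Omega|]$, and so is $\mathcal J^2$. ∎

## References

1. L. Ambrosio, V. Caselles, S. Masnou, J.-M. Morel, *Connected components of sets of finite perimeter and applications to image processing*, J. Eur. Math. Soc. 3 (2001), 39–92.
2. H. Boedihardjo, X. Geng, *Simple piecewise geodesic interpolation of simple and Jordan curves with applications*, Constr. Approx. 42 (2015); arXiv:1309.1576.
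3. G. Crasta, I. Fragalà, *On the characterization of some classes of proximally smooth sets*, ESAIM Control Optim. Calc. Var. 22 (2016); arXiv:1305.2810.
4. Z. Fattah, I. Ftouhi, G. Saracco, *Monotonicity and evolution of total isoperimetric profiles under Minkowski regularization*, arXiv:2610.29704 (2026).
5. M. Fradelizi, A. Marsiglietti, *On the analogue of the concavity of entropy power in the Brunn–Minkowski theory*, Adv. in Appl. Math. 57 (2014), 1–20.
6. B. Kawohl, T. Lachand-Robert, *Characterization of Cheeger sets for convex subsets of the plane*, Pacific J. Math. 225 (2006), 103–118.
7. G. P. Leonardi, R. Neumayer, G. Saracco, *The Cheeger constant of a Jordan domain without necks*, Calc. Var. Partial Differential Equations 56 (2017); arXiv:1704.07253.
8. G. P. Leonardi, A. Pratelli, *On the Cheeger sets in strips and non-convex domains*, Calc. Var. Partial Differential Equations 55 (2016).
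9. G. P. Leonardi, G. Saracco, *Minimizers of the prescribed curvature functional in a Jordan domain with no necks*, ESAIM Control Optim. Calc. Var. 26 (2020); arXiv:1912.09462.
10. G. P. Leonardi, G. Saracco, *The isoperimetric problem in 2d domains without necks*, Calc. Var. Partial Differential Equations 61 (2022); arXiv:2108.10762.
11. M. H. A. Newman, *Elements of the Topology of Plane Sets of Points*, 2nd ed., Cambridge University Press, 1951.
12. R. Osserman, *Bonnesen-style isoperimetric inequalities*, Amer. Math. Monthly 86 (1979), 1–29.
13. L. A. Santaló, *Integral Geometry and Geometric Probability*, Addison-Wesley, 1976.
14. E. Stredulinsky, W. P. Ziemer, *Area minimizing sets subject to a volume constraint in a convex set*, J. Geom. Anal. 7 (1997), 653–677.
15. B. Sz.-Nagy, *Über Parallelmengen nichtkonvexer ebener Bereiche*, Acta Sci. Math. (Szeged) 20 (1959), 36–47.
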